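# One lemma for two generalizations of Auslander–Reiten duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadeghi and Takahashi extended Auslander–Reiten duality in two directions, with separate proofs. We derive both theorems, in full generality, from one dimension-shifting lemma applied to two explicit complexes. The argument uses only the long exact sequence of Ext and basic facts on depth and canonical modules. It also gives a necessary and sufficient condition for their duality between Ext modules.

## 1. Introduction

Throughout, $R$ is a commutative noetherian ring. Modules are finitely generated, except for injective modules and Matlis duals. The zero module has infinite depth and counts as maximal Cohen–Macaulay (MCM). We use the following notation.

- $M^*=\operatorname{Hom}(M,R)$.
- $\operatorname{Tr}M=\operatorname{Coker}(P_0^*\to P_1^*)$ for a free presentation $P_1\to P_0\to M\to0$. It is well defined up to projective summands.
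- $\underline{\operatorname{Hom}}(M,N)$ is $\operatorname{Hom}(M,N)$ modulo the maps that factor through a projective module.
- $\operatorname{NF}(M)$ is the set of primes $\mathfrak p$ such that $M_{\mathfrak p}$ is not free.

If $(R,\mathfrak m,k)$ is Cohen–Macaulay local with canonical module $\omega$, we put $d=\dim R$, $(-)^\dagger=\operatorname{Hom}(-,\omega)$ and $(-)^\vee=\operatorname{Hom}(-,E(k))$.

The main results of [ST] are the following two theorems. Theorems 1.2 and 1.3 in the introduction of [ST] are special cases.

**Theorem A** ([ST, Theorem 2.3]). *Let $n\ge1$ and let $M,N,K$ be $R$-modules. Assume that $\operatorname{Ext}^i(\operatorname{Tr}M,K)=0$ for $1\le i\le n+1$, and that $\operatorname{depth}K_{\mathfrak p}\ge n$ for all $\mathfrak p\in\operatorname{NF}(M)\cap\operatorname{NF}(N)$.*

1. *There is an exact sequence*
$$\begin{aligned}0\to \operatorname{Ext}^{n-1}(\operatorname{Hom}(M,N),K)&\to \operatorname{Ext}^{n-1}(N,M\otimes K)\\ &\to \operatorname{Ext}^{n}(\underline{\operatorname{Hom}}(M,N),K)\to \operatorname{Ext}^{n}(\operatorname{Hom}(M,N),K).\end{aligned}$$
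2. *For $i\le n-2$ one has $\operatorname{Ext}^i(\operatorname{Hom}(M,N),K)\cong\operatorname{Ext}^i(N,M\otimes K)$.*

**Theorem B** ([ST, Theorem 2.8]). *Let $R$ be Cohen–Macaulay local with a canonical module. Let $M$ be a module and $N$ an MCM module with $\operatorname{NF}(M)\cap\operatorname{NF}(N)\subseteq\{\mathfrak m\}$.*

1. *One has $\underline{\operatorname{Hom}}(M,N)^\vee\cong\operatorname{Ext}^{d+1}(\operatorname{Tr}M,N^\dagger)$. If $d\ge2$, this module is isomorphic to $\operatorname{Ext}^{d-1}(M^*,N^\dagger)$.*
2. *If $M$ is locally totally reflexive on the punctured spectrum, then*
$$\operatorname{Ext}^i(M,N)^\vee\cong\operatorname{Ext}^{d+1-i}(\operatorname{Tr}M,N^\dagger)\quad\text{for all }1\le i\le d.\tag{$*$}$$
*For $1\le i\le d-2$, this module is isomorphic to $\operatorname{Ext}^{d-1-i}(M^*,N^\dagger)$.*

### Earlier proofs

The classical duality is due to Auslander; see [Y, Lemma 3.10]. Celikbas and Takahashi [CT] deduced from it a duality for Tate cohomology over Cohen–Macaulay rings, which Theorem B refines.

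The proof of Theorem A in [ST] uses the Auslander–Bridger four-term sequence for $M^*\otimes N\to\operatorname{Hom}(M,N)$ from [AB], the description of stable Hom as a Tor module, and two spectral sequences.

Their proof of B(1) uses a further spectral sequence argument from [ACST]. Part B(2) is proved separately, by induction on $i$. The base case uses local cohomology, an exact sequence from [AB], and a lemma modelled on [GT, Lemma 2.3]. The inductive step compares $\operatorname{Tr}M$ with $\Omega\operatorname{Tr}\Omega M$. Both parts pass through a double Matlis dual.

Ono and Yoshino [OY, proof of Corollary 3.2] obtain the isomorphism in B(1) from a principle about local cohomology in the derived category. I know of no proof of Theorem A or of B(2) other than those in [ST].

### What is new

We choose complexes in which the modules to be compared already appear as homology.

- For Theorem A, we apply $\operatorname{Hom}(M,-)$ to an augmented free resolution of $N$. Stable Hom is then the last homology module, essentially by definition.
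- For Theorem B, we use one two-sided complex whose homology includes $\underline{\operatorname{Hom}}(M,N)$ and every $\operatorname{Ext}^i(M,N)$ with $i>0$. Parts (1) and (2) become the cases $i=0$ and $i>0$ of one formula.

A single lemma handles both complexes. This removes the spectral sequences, the Auslander–Bridger sequences, local cohomology, Matlis biduality and the induction on syzygies of $M$. No derived categories are needed.

The method also determines exactly when $(*)$ holds, with no assumption on nonfree loci or total reflexivity. To my knowledge this statement is new.

**Theorem C.** *Let $R$ be Cohen–Macaulay local with a canonical module, $M$ a module and $N$ an MCM module. Then $(*)$ holds if and only if $\operatorname{Ext}^i(M,N)$ and $\operatorname{Ext}^i(\operatorname{Tr}M,N^\dagger)$ have finite length for all $1\le i\le d$.*

The tools themselves are classical. Lemma 1 is an elementary form of an edge isomorphism in hypercohomology. Corollary 2 is a form of local duality; compare [OY, Theorem 3.1], and see [KOT, Proposition 2.5] for the same dimension condition on Tor modules. The complex $T$ below is the usual splice from the construction of complete resolutions.

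### Standard facts used

**(F1)** If $\operatorname{depth}K_{\mathfrak p}\ge n$ for all $\mathfrak p\in\operatorname{Supp}L$, then $\operatorname{Ext}^i(L,K)=0$ for $i<n$ [BH, Proposition 1.2.10]. In particular, $\operatorname{Ext}^i(L,\omega)=0$ for $i<d-\dim L$.

**(F2)** Canonical modules localize, and $\operatorname{Ext}^{>0}(L,\omega)=0$ when $L$ is MCM. The minimal injective resolution of $\omega$ ends with $E(k)$ in degree $d$, and $E(k)$ occurs in no other degree [BH, §3.3]. Hence $\operatorname{Ext}^{d+1}(-,\omega)=0$, and $\operatorname{Ext}^d(L,\omega)\cong L^\vee$ when $L$ has finite length.

## 2. The lemma

The lemma says that Ext can be computed from a complex that fails to be a resolution, provided its homology has large grade.

**Lemma 1.** *Let $m\ge0$ and let $\cdots\to X_1\to X_0\to B\to0$ be a complex with $X_0\to B$ surjective. Let $H_j$ be its homology at $X_j$. Suppose that for all $j\ge0$,*
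$$\operatorname{Ext}^i(X_j,K)=0\quad(1\le i\le m),\qquad \operatorname{Ext}^i(H_j,K)=0\quad(i\le m-j).$$
*Then $\operatorname{Ext}^m(B,K)\cong H^m\operatorname{Hom}(X,K)$, where $X=(\cdots\to X_1\to X_0\to0)$.*

*Proof.* Let $B'$ be the image of $X_1\to X_0$ and let $C=X_0/B'$. The exact sequence $0\to H_0\to C\to B\to0$ gives $\operatorname{Ext}^m(B,K)\cong\operatorname{Ext}^m(C,K)$. This settles $m=0$, since $\operatorname{Hom}(C,K)=H^0\operatorname{Hom}(X,K)$.

For $m\ge1$, the sequence $0\to B'\to X_0\to C\to0$ gives an exact sequence
$$\operatorname{Ext}^{m-1}(X_0,K)\to\operatorname{Ext}^{m-1}(B',K)\to\operatorname{Ext}^m(C,K)\to0.$$
The complex $\cdots\to X_2\to X_1\to B'\to0$ satisfies the hypotheses for $m-1$, so induction computes the middle term. If $m\ge2$, the middle term is $H^m\operatorname{Hom}(X,K)$ and the left term is zero. If $m=1$, composition with $X_1\to B'$ identifies the middle term with the $1$-cocycles of $\operatorname{Hom}(X,K)$, and the left term maps onto the $1$-coboundaries. ∎

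We fix one piece of notation for the rest of the paper. Take a resolution $P$ of $M$ by finite free modules. Extend $P^*$ to the left by a resolution $\cdots\to T_2\to T_1$ of $M^*=\operatorname{Ker}(P_0^*\to P_1^*)$ by finite free modules. This gives a complex
$$T:\quad\cdots\to T_2\to T_1\to P_0^*\to P_1^*\to P_2^*\to\cdots,\qquad T_{-i}=P_i^*\quad(i\ge0).$$
Its part in degrees $\ge-1$ is a free resolution of $\operatorname{Tr}M$. Thus, for every module $L$,
$$\begin{aligned}H^j\operatorname{Hom}(T,L)&=\operatorname{Ext}^{j+1}(\operatorname{Tr}M,L)&&(j\ge0),\\ \operatorname{Ext}^i(M^*,L)&=\operatorname{Ext}^{i+2}(\operatorname{Tr}M,L)&&(i\ge1).\end{aligned}\tag{2.1}$$

## 3. Proof of Theorem A

We first restate the hypothesis on $\operatorname{Tr}M$. By (2.1), it says that $\operatorname{Ext}^i(M^*,K)=0$ for $1\le i\le n-1$ and that
$$P_1\otimes K\to P_0\otimes K\to\operatorname{Hom}(T_1,K)\to\operatorname{Hom}(T_2,K)$$
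is exact. So the cokernel of the first map is isomorphic to the kernel of the last, that is, $M\otimes K\cong\operatorname{Hom}(M^*,K)$.

Let $F$ be a resolution of $N$ by finite free modules, and consider the complex
$$\cdots\to\operatorname{Hom}(M,F_1)\to\operatorname{Hom}(M,F_0)\xrightarrow{\ \pi\ }\operatorname{Hom}(M,N)\to0.\tag{3.1}$$
A map $M\to N$ factors through a projective module exactly when it lifts to $F_0$. With $B=\operatorname{Im}\pi$, we therefore have an exact sequence
$$0\to B\to\operatorname{Hom}(M,N)\to\underline{\operatorname{Hom}}(M,N)\to0.\tag{3.2}$$

The localization of (3.1) at $\mathfrak p$ is exact if $M_{\mathfrak p}$ is free. It is also exact if $N_{\mathfrak p}$ is free, because the augmented resolution of $N_{\mathfrak p}$ then splits. By (F1), every homology module $H$ of (3.1) satisfies $\operatorname{Ext}^{i}(H,K)=0$ for $i<n$. This includes $H=\underline{\operatorname{Hom}}(M,N)$.

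Each term of $X=\operatorname{Hom}(M,F)\cong F\otimes M^*$ is a finite direct sum of copies of $M^*$. So Lemma 1 applies to $X\to B$ for $0\le m\le n-1$, and gives
$$\operatorname{Ext}^m(B,K)\cong H^m\operatorname{Hom}(F\otimes M^*,K)\cong H^m\operatorname{Hom}(F,M\otimes K)=\operatorname{Ext}^m(N,M\otimes K).$$
Substitute this into the long exact sequence of $\operatorname{Ext}(-,K)$ for (3.2). Since $\operatorname{Ext}^{i}(\underline{\operatorname{Hom}}(M,N),K)=0$ for $i<n$, that sequence gives both (1) and (2). ∎

## 4. Proof of Theorem B

From now on, $R$ is Cohen–Macaulay local with canonical module $\omega$. We specialize Lemma 1 to $K=\omega$ and $m=d$.

**Corollary 2.** *Let $X$ be a complex of MCM modules, possibly unbounded, and let $s\in\mathbb Z$. Suppose that $H_s(X)$ has finite length and that $\dim H_{s+j}(X)<j$ for all $j\ge1$. Then*
$$H_s(X)^\vee\cong H^{s+d}(X^\dagger).$$
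*In particular, this holds if $H_t(X)$ has finite length for all $t\ge s$.*

*Proof.* If $d=0$, then $\omega=E(k)$ is injective and the claim is clear. Let $d\ge1$, reindex so that $s=0$, and put $C=\operatorname{Coker}(X_1\to X_0)$. The complex $\cdots\to X_1\to X_0\to C\to0$ is exact at $X_0$. By (F1) and (F2), Lemma 1 applies to it and gives $H^d(X^\dagger)\cong\operatorname{Ext}^d(C,\omega)$.

The module $C/H_0(X)$ embeds in $X_{-1}$. Since $\operatorname{Ext}^{d+1}(-,\omega)=0$, the module $\operatorname{Ext}^d(C/H_0(X),\omega)$ is a quotient of $\operatorname{Ext}^d(X_{-1},\omega)=0$. Hence $\operatorname{Ext}^d(C,\omega)\cong\operatorname{Ext}^d(H_0(X),\omega)\cong H_0(X)^\vee$. ∎

For any module $M$ and any MCM module $N$, put $X=T\otimes N$. This is a complex of MCM modules, and in degrees $\le0$ it is $\operatorname{Hom}(P,N)$. Its $0$-cycles are the maps $M\to N$. Its $0$-boundaries are the sums of maps $x\mapsto f(x)y$ with $f\in M^*$ and $y\in N$, which are exactly the maps that factor through a projective module. Thus
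$$H_0(X)=\underline{\operatorname{Hom}}(M,N),\qquad H_{-i}(X)=\operatorname{Ext}^i(M,N)\quad(i\ge1).\tag{4.1}$$
By adjunction $X^\dagger\cong\operatorname{Hom}(T,N^\dagger)$, so (2.1) gives
$$H^j(X^\dagger)\cong\operatorname{Ext}^{j+1}(\operatorname{Tr}M,N^\dagger)\quad(j\ge0).\tag{4.2}$$

*Proof of Theorem B.* For $\mathfrak p\ne\mathfrak m$, one of $M_{\mathfrak p}$ and $N_{\mathfrak p}$ is free, so one of $(\operatorname{Tr}M)_{\mathfrak p}$ and $N_{\mathfrak p}$ is free. Hence $H_t(X)=\operatorname{Tor}_{t+1}(\operatorname{Tr}M,N)$ has finite length for all $t\ge0$.

In case (2) we also have $\operatorname{Ext}^{>0}(M,R)_{\mathfrak p}=0$ for $\mathfrak p\neq\mathfrak m$. So $\operatorname{Ext}^{>0}(M,N)_{\mathfrak p}=0$, whichever of $M_{\mathfrak p}$ and $N_{\mathfrak p}$ is free. In this case $H_t(X)$ has finite length for all $t$.

Corollary 2 now gives
$$H_{-i}(X)^\vee\cong H^{d-i}(X^\dagger)\tag{4.3}$$
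for $i=0$ in case (1), and for every $i$ in case (2). By (4.1) and (4.2), the cases $i=0$ and $1\le i\le d$ are the required isomorphisms. The versions with $M^*$ follow from (2.1). ∎

**Remark.** If $M$ in Theorem B is totally reflexive, then $T^*$ is a complete resolution of $M$, and $T$ shifted by one is a complete resolution of $M^*$. Formula (4.3) then reads
$$\widehat{\operatorname{Ext}}{}^i(M,N)^\vee\cong\widehat{\operatorname{Ext}}{}^{d-1-i}(M^*,N^\dagger)\qquad(i\in\mathbb Z).$$
This is the improved Celikbas–Takahashi duality [ST, Corollary 2.9].

## 5. Proof of Theorem C

This section is not needed for Theorems A and B.

Suppose that $(*)$ holds, and let $L=\operatorname{Ext}^i(M,N)$ with $1\le i\le d$. Then $L^\vee$ is a finitely generated submodule of some $E(k)^r$, so a power of $\mathfrak m$ kills it. As $L$ and $L^\vee$ have the same annihilator, both have finite length. This proves necessity.

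Conversely, assume the finite length conditions and let $X=T\otimes N$. It suffices to prove
$$\dim H_t(X)\le t\quad\text{for all }t\ge0.\tag{5.1}$$
Indeed, $H_{-1}(X),\dots,H_{-d}(X)$ have finite length by (4.1). Given (5.1), Corollary 2 therefore applies with $s=-i$ for $1\le i\le d$, and yields $(*)$ by (4.1) and (4.2).

Suppose that (5.1) fails. Then there are $t\ge0$ and $\mathfrak p\in\operatorname{Supp}H_t(X)$ with $t+\operatorname{ht}\mathfrak p<d$. Choose such a pair with $h=\operatorname{ht}\mathfrak p$ minimal. If $j\ge0$ and $\mathfrak q\subsetneq\mathfrak p$ lies in $\operatorname{Supp}H_{t+j}(X)$, minimality gives $t+j+\operatorname{ht}\mathfrak q\ge d>t+h$. Therefore
$$\dim R_{\mathfrak p}/\mathfrak qR_{\mathfrak p}\le h-\operatorname{ht}\mathfrak q<j.$$
It follows that $H_t(X_{\mathfrak p})$ has finite length and that $\dim H_{t+j}(X_{\mathfrak p})<j$ for $j\ge1$.

By Corollary 2 over $R_{\mathfrak p}$, the Matlis dual of the nonzero module $H_t(X_{\mathfrak p})$ is
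$$H^{t+h}(X^\dagger)_{\mathfrak p}\cong\operatorname{Ext}^{t+h+1}(\operatorname{Tr}M,N^\dagger)_{\mathfrak p}.$$
But this module is zero, since $1\le t+h+1\le d$ and $\mathfrak p\ne\mathfrak m$. This contradiction proves (5.1). ∎
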